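\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lip}{\mathsf{Lip}^1}
\newcommand{\KD}{\mathsf{KD}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\kw}{\kappa^{\mathrm{w}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title[Coarse Ricci curvature on arbitrary hypergraphs]{Existence and a limit-free formula for the coarse Ricci curvature on arbitrary hypergraphs}
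\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikeda, Kitabeppu, Takai and Uehara defined a coarse Ricci curvature $\kappa$ on hypergraphs through a nonlinear Kantorovich difference $\KD_\lambda$. They proved that it exists on finite hypergraphs, left the infinite case open, and conjectured a limit-free formula. We prove existence on every countable connected hypergraph with finite weighted degrees. Wherever $\kappa$ is finite, in particular on all locally finite hypergraphs, we obtain $|\KD_\lambda-(1-\lambda\kappa)d|\le 8\lambda^2$ for all $\lambda>0$, and the constant $8$ is optimal. We disprove the conjectured formula on four vertices, the least possible number, and establish a corrected one. We also show that the conjectured formula always gives the right infimum over all pairs of vertices, so that lower curvature bounds are equivalent to gradient estimates for the heat flow. Existence, the corrected formula and this equivalence extend to submodular transformations.
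\end{abstract}

\maketitle

\section{Introduction}

On a complete Riemannian manifold, a lower bound of the Ricci curvature can be read off from the heat flow. By a theorem of von Renesse and Sturm \cite{vRS}, the bound $\mathrm{Ric}\ge K$ is equivalent both to a transportation inequality for small balls and to the decay of Lipschitz constants at the rate $e^{-Kt}$. Ollivier \cite{Ol} took the transportation inequality as a definition of curvature for Markov chains, and Lin, Lu and Yau \cite{LLY} introduced an infinitesimal version on graphs. M\"unch and Wojciechowski \cite{MW} removed the limit from the latter definition by expressing it through the graph Laplacian, and characterized its lower bounds by gradient estimates.

For hypergraphs, the submodular Laplacian $\calL$ (see \cite{Yo}) is nonlinear and multivalued, so it does not generate a random walk. Ikeda, Kitabeppu, Takai and Uehara \cite{IKTU} therefore worked with its resolvent $J_\lambda=(I+\lambda\calL)^{-1}$. Writing $\nabla_{xy}f=f(x)-f(y)$, their definitions read
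\[
 \KD_\lambda(x,y)=\sup_{f\ 1\text{-Lipschitz}}\nabla_{xy}J_\lambda f,\qquad
 \kappa(x,y)=\lim_{\lambda\downarrow0}\frac1\lambda\Bigl(1-\frac{\KD_\lambda(x,y)}{d(x,y)}\Bigr).
\]
Their main theorem \cite[Theorem 7.1]{IKTU} asserts that the limit exists on finite hypergraphs. The proof solves one linear program over a field of rational functions for each ordering of the vertices. It gives no uniform rate of convergence, and existence was left open for infinite hypergraphs and for submodular transformations. By analogy with \cite{MW}, they also conjectured \cite[Conjecture 6.3]{IKTU} that $\kappa(x,y)$ equals
\begin{equation}\label{eq:C}
 \calC(x,y):=\frac{1}{d(x,y)}\inf\bigl\{\nabla_{xy}\calL^0u\;;\;u\text{ is $1$-Lipschitz},\ \nabla_{xy}u=d(x,y)\bigr\},
\end{equation}
where $\calL^0u$ is the element of least norm in $\calL u$.

The inequality $\kappa\le\calC$ is known \cite{IKTU,KM}, and Kitabeppu and Matsumoto \cite{KM} used it in their maximal diameter theorem. The closest work on the converse is that of Akamatsu \cite{Ak}. He introduced a weak Kantorovich difference on finite hypergraphs, whose curvature $\kw$ satisfies $\kappa\le\kw\le\calC$. He expected it to agree with $\KD_\lambda$ for small $\lambda$, and he deduced $\kw=\calC$ from a conjectural uniform convergence of the resolvent. Li and M\"unch \cite{LM} studied a related curvature of nonlinear Markov chains, defined by the decay of Lipschitz constants. For different curvatures of hypergraphs, based on transport of measures, see \cite{Ak0,TZ}.

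In this paper we settle both the existence problem and the conjecture. Our main result (Theorem \ref{thm:main}) is that $\kappa$ exists on every countable connected hypergraph with finite weighted degrees. Hyperedges may be infinite, and a vertex may lie in infinitely many of them. The value $\kappa(x,y)$ is finite for all adjacent pairs, and for all pairs if the hypergraph is locally finite. Whenever it is finite,
\[
 \bigl|\KD_\lambda(x,y)-(1-\lambda\kappa(x,y))\,d(x,y)\bigr|\le8\lambda^2\qquad\text{for all }\lambda>0,
\]
and $8$ cannot be replaced by a smaller constant. The theorem also gives the correct limit-free formula: in \eqref{eq:C}, one has to allow the element of least norm in $\calL u-h$ for every direction $h$ in which $u$ can move while staying $1$-Lipschitz.

The correction is necessary. The conjecture of \cite{IKTU} fails on a hypergraph with four vertices, and each of the inequalities $\kappa\le\kw\le\calC$ can be strict (Theorem \ref{thm:false}). On the other hand, $\inf\kappa=\inf\calC$ on every hypergraph, and this yields a characterization of von Renesse--Sturm type (Theorem \ref{thm:equiv}). The conjecture is also true in diameter one. We use this to compute the curvature of the complete hypergraph on $n$ vertices, which is asymptotic to $8/n$, whereas the value predicted in \cite{IKTU} is $n/(n-1)$.

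The idea of the existence proof is to change the values of a test function. Since $d$ is integer-valued, a $1$-Lipschitz function stays $1$-Lipschitz after composition with a nondecreasing map that commutes with integer translations. For the floor function, this observation is used on graphs to find integer-valued Kantorovich potentials \cite{BCLMP}. We apply it to a map that dilates one short arc of $\R/\Z$ by the factor $\mu/\lambda$, and show that it turns a good test function for $\KD_\lambda$ into a good one for $\KD_\mu$.

Section \ref{sec:pre} collects properties of the Laplacian and its resolvent, and Section \ref{sec:def} states the main theorem. In Section \ref{sec:conj} we compare it with the conjectured formula, and in Section \ref{sec:heat} we treat lower bounds. Section \ref{sec:ex} contains the examples. The main theorem is proved in Section \ref{sec:proof} and extended to submodular transformations in Section \ref{sec:sub}.

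\section{Preliminaries}\label{sec:pre}

\subsection{Hypergraph}
Let $H=(V,E,w)$ consist of a finite or countable set $V$ with at least two elements, a set $E$ of nonempty subsets of $V$, and weights $w_e>0$ for $e\in E$. We write $x\sim y$ if $x\ne y$ lie in a common hyperedge, and $d(x,y)$ for the resulting path distance. Our standing assumption is that
\[
 H\text{ is connected and }d_x:=\sum_{e\ni x}w_e<\infty\text{ for all }x\in V.
\]
In particular $E$ is countable. We call $H$ \emph{locally finite} if every vertex has finitely many neighbors; this is not assumed.

Let $D=\mathrm{diag}(d_x)$, and let $\calH$ be the Hilbert space of real functions on $V$ that are square summable for
\[
 \la u,v\ra:=\sum_{x\in V}d_xu(x)v(x).
\]
Our function $u$ corresponds to the vector $Du$ in \cite{IKTU}. Under this isometry, their weighted Lipschitz functions become ordinary Lipschitz functions. We write $\|\cdot\|$ for the norm of $\calH$, $\|\cdot\|_\infty$ for the supremum norm, $\osc=\sup-\inf$, and $\delta_x$ for the indicator function of $x$. Set
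\begin{align*}
 \Lip&:=\{u\in\calH\;;\;\nabla_{zz'}u\le1\text{ whenever }z\sim z'\},\\
 \Lip(x,y)&:=\{u\in\Lip\;;\;\nabla_{xy}u=d(x,y)\}.
\end{align*}
These sets are closed and convex. The infimum in \eqref{eq:C} is taken over $\Lip(x,y)$.

Let $\Phi$ be the set of nondecreasing maps $\phi\colon\R\to\R$ such that $\phi(t+1)=\phi(t)+1$ and $|\phi(t)|\le M|t|$ for some constant $M$ and all $t$.

\begin{lem}\label{lem:Phi}
If $f\in\Lip$ and $\phi\in\Phi$, then $\phi\circ f\in\Lip$.
\end{lem}
\begin{proof}
The growth bound gives $\phi\circ f\in\calH$. For $z\sim z'$ we have $\phi(f(z))\le\phi(f(z')+1)=\phi(f(z'))+1$.
\end{proof}

\subsection{Laplacian on hypergraph}\label{ss:lap}
For $e\in E$, let $B_e$ be the closed convex hull of $\{\delta_z-\delta_{z'}\;;\;z,z'\in e\}$ in $\ell^2(e)$. It is weakly compact, and its elements, extended by zero to $V$, satisfy
\begin{equation}\label{eq:b}
 |b(z)|\le1,\qquad\sum_zb(z)^2\le2 .
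\end{equation}
For $u\in\calH$ we have $\sum_ew_e\sum_{z\in e}u(z)^2=\|u\|^2$, so $b^\top u=\sum_zb(z)u(z)$ is defined. Put
\[
 q_e(u):=\sup_eu-\inf_eu=\max_{b\in B_e}b^\top u,\qquad
 B_e(u):=\{b\in B_e\;;\;b^\top u=q_e(u)\}.
\]
The energy $Q(u):=\frac12\sum_ew_eq_e(u)^2$ is convex and satisfies $0\le Q(u)\le\|u\|^2$, hence it is continuous. The normalized Laplacian is
\begin{equation}\label{eq:L}
 \calL u:=\Bigl\{D^{-1}\sum_{e\in E}w_eq_e(u)b_e\;;\;b_e\in B_e(u)\Bigr\}.
\end{equation}
For real numbers $c_e$ and $b_e\in B_e$, the bounds \eqref{eq:b} and the Cauchy--Schwarz inequality at each vertex give
\begin{equation}\label{eq:sum}
 \Bigl\|D^{-1}\sum_ew_ec_eb_e\Bigr\|^2\le2\sum_ew_ec_e^2,\qquad
 \Bigl\|D^{-1}\sum_ew_ec_eb_e\Bigr\|_\infty\le\sup_e|c_e|.
\end{equation}
Thus the series in \eqref{eq:L} converges in $\calH$, uniformly in $(b_e)$. Every $\xi\in\calL u$ satisfies $\|\xi\|\le2\|u\|$, and also $\|\xi\|_\infty\le1$ if $u\in\Lip$.

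As in the finite case, $\calL$ is the subdifferential $\partial Q$. Indeed, $\calL u$ is convex, and it is weakly compact as a continuous image of $\prod_eB_e(u)$. Its support function at $h$ is
\[
 \sum_ew_eq_e(u)\max_{b\in B_e(u)}b^\top h=\sum_ew_eq_e(u)q_e'(u;h)=Q'(u;h),
\]
where primes denote one-sided directional derivatives and the last step is dominated convergence. This is also the support function of $\partial Q(u)$.

\subsection{Resolvent}
We use the following facts on a maximal monotone operator $A$ defined on all of a Hilbert space \cite[Chapters II--IV]{Br}. The resolvent $(I+\lambda A)^{-1}$ is everywhere defined, single-valued and non-expansive. The semigroup generated by $-A$ is $e^{-tA}u=\lim_{m\to\infty}(I+\frac tmA)^{-m}u$. If $A^0u$ is the element of least norm in $Au$, then
\begin{equation}\label{eq:A0}
 A^0u=\lim_{\lambda\downarrow0}\frac{u-(I+\lambda A)^{-1}u}{\lambda}=\lim_{t\downarrow0}\frac{u-e^{-tA}u}{t}.
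\end{equation}
These facts apply to $\calL=\partial Q$. We put $J_\lambda:=(I+\lambda\calL)^{-1}$, and note that $\calL$ and $J_\lambda$ are positively homogeneous.

\begin{defn}
For $u,h\in\calH$, we denote by $\calL^hu$ the element of least norm in the set $\calL u-h$.
\end{defn}

\begin{lem}\label{lem:first}
For $u,h\in\calH$, we have $\lambda^{-1}\bigl(u-J_\lambda(u+\lambda h)\bigr)\to\calL^hu$ as $\lambda\downarrow0$.
\end{lem}
\begin{proof}
Apply \eqref{eq:A0} to $Av:=\calL v-h$, for which $(I+\lambda A)^{-1}u=J_\lambda(u+\lambda h)$.
\end{proof}

The next two lemmas are versions of standard facts on order-preserving semigroups and on Lov\'asz extensions (compare \cite{Bar} and \cite{Bach}).

\begin{lem}[Comparison principle]\label{lem:comp}
Let $\lambda>0$, $c\in\R$, $\xi\in\calL v$ and $\xi'\in\calL v'$. If $v+\lambda\xi\le v'+\lambda\xi'+c$, then $v\le v'+c$. Equivalently, $f\le f'+c$ implies $J_\lambda f\le J_\lambda f'+c$ for $f,f'\in\calH$.
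\end{lem}
\begin{proof}
Let $u_1,u_2$ be bounded on $e$, with suprema $M_1,M_2$ and infima $m_1,m_2$ there. Then
\[
 q_e(u_1\vee u_2)\le M_1\vee M_2-m_1\vee m_2,\qquad q_e(u_1\wedge u_2)\le M_1\wedge M_2-m_1\wedge m_2 .
\]
By the rearrangement inequality, $q_e(u_1\vee u_2)^2+q_e(u_1\wedge u_2)^2\le q_e(u_1)^2+q_e(u_2)^2$.

The function $g:=(v-v'-c)^+$ lies in $\calH$. This is clear if $c\ge0$, and if $c<0$ the hypothesis forces $\sum_xd_x<\infty$. Taking $u_1=v$ and $u_2=v'+c$, we get $Q(v-g)+Q(v'+g)\le Q(v)+Q(v')$. The subgradient inequalities now give $\la\xi-\xi',g\ra\ge0$. By hypothesis $g^2\le-\lambda(\xi-\xi')g$ pointwise, so $\|g\|^2\le0$.
\end{proof}

\begin{lem}\label{lem:mono}
Let $\chi\colon\R\to\R$ be nondecreasing and Lipschitz with $\chi(0)=0$. Then $B_e(v)\subset B_e(\chi\circ v)$ for all $v\in\calH$ and $e\in E$.
\end{lem}
\begin{proof}
Choose $M>0$ such that $\tilde\chi:=M\,\id-\chi$ is nondecreasing. Since $q_e(\chi\circ v)=\chi(\sup_ev)-\chi(\inf_ev)$, and likewise for $\tilde\chi$, we have
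\begin{equation}\label{eq:add}
 q_e(\chi\circ v)+q_e(\tilde\chi\circ v)=Mq_e(v).
\end{equation}
For $b\in B_e(v)$, the inequalities $b^\top(\chi\circ v)\le q_e(\chi\circ v)$ and $b^\top(\tilde\chi\circ v)\le q_e(\tilde\chi\circ v)$ add up to an equality. Hence both are equalities.
\end{proof}

\section{Coarse Ricci curvature on arbitrary hypergraphs}\label{sec:def}

\subsection{Nonlinear Kantorovich difference}
For finite $H$, the following is the definition of \cite{IKTU}.

\begin{defn}
For $\lambda>0$ and distinct $x,y\in V$, set
\[
 \KD_\lambda(x,y):=\sup_{f\in\Lip}\nabla_{xy}J_\lambda f,\qquad
 \kappa_\lambda(x,y):=1-\frac{\KD_\lambda(x,y)}{d(x,y)}.
\]
The \emph{coarse Ricci curvature} is $\kappa(x,y):=\lim_{\lambda\downarrow0}\kappa_\lambda(x,y)/\lambda$, provided that the limit exists.
\end{defn}

\begin{lem}\label{lem:KD}
Let $\lambda,\mu>0$. Then $\|J_\lambda f-f\|_\infty\le\lambda$ for all $f\in\Lip$, and
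\[
 |\KD_\lambda(x,y)-\KD_\mu(x,y)|\le2|\lambda-\mu|.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:comp}, the resolvents do not increase $\|\cdot\|_\infty$-distances. For $\eta\in\calL f$ we have $f=J_\lambda(f+\lambda\eta)$ and $\|\eta\|_\infty\le1$, which gives the first claim. Put $\xi:=(f-J_\lambda f)/\lambda$. Then $J_\lambda f=J_\mu(f+(\mu-\lambda)\xi)$, so $\|J_\lambda f-J_\mu f\|_\infty\le|\lambda-\mu|$. This gives the second claim.
\end{proof}

\subsection{Main theorem}
For $u\in\Lip$, the cone of admissible directions at $u$ is
\[
 T(u):=\{h\in\calH\;;\;u+th\in\Lip\text{ for some }t>0\}.
\]
By convexity, the condition then holds for all smaller $t>0$.

\begin{thm}[Existence and limit-free formula]\label{thm:main}
Let $x,y$ be distinct vertices.
\begin{enumerate}
\item The limit $\kappa(x,y)$ exists in $\R\cup\{+\infty\}$, and
\begin{equation}\label{eq:formula}
 \kappa(x,y)=\frac1{d(x,y)}\inf\bigl\{\nabla_{xy}\calL^hu\;;\;u\in\Lip(x,y),\ h\in T(u)\bigr\}.
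\end{equation}
It is finite if and only if $\Lip(x,y)\neq\emptyset$.
\item If $\Lip(x,y)\ne\emptyset$, then for every $\lambda>0$,
\begin{equation}\label{eq:rate}
 \bigl|\KD_\lambda(x,y)-(1-\lambda\kappa(x,y))\,d(x,y)\bigr|\le8\lambda^2 .
\end{equation}
\item For each $c<8$, there are a finite hypergraph and vertices $x\sim y$ for which the left-hand side of \eqref{eq:rate} exceeds $c\lambda^2$ for all small $\lambda>0$.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{sec:proof} and does not use Sections \ref{sec:conj}--\ref{sec:ex}.

\begin{rem}
If $H$ is locally finite, then $\Lip(x,y)$ contains $(d(x,y)-d(x,\cdot))^+$. On any $H$, it contains $\delta_x$ if $d(x,y)=1$, and $\delta_x-\delta_y$ if $d(x,y)=2$. So $\kappa(x,y)$ is finite in all these cases.
\end{rem}

\section{Connection with the conjectured formula}\label{sec:conj}

Akamatsu's curvature $\kw(x,y)$ is defined like $\kappa(x,y)$, with the supremum in $\KD_\lambda(x,y)$ restricted to $\Lip(x,y)$. Assume that this set is nonempty. Along with \eqref{eq:formula}, we shall prove
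\begin{equation}\label{eq:weak}
 \kw(x,y)=\frac1{d(x,y)}\inf\bigl\{\nabla_{xy}\calL^hu\;;\;u\in\Lip(x,y),\ h\in T(u),\ h(x)=h(y)\bigr\}.
\end{equation}
Thus $\kappa\le\kw\le\calC$ are infima of the same expression, taken respectively over all admissible $h$, over those with $h(x)=h(y)$, and over $h=0$.

\begin{prop}\label{prop:true}
The identity $\kappa=\calC$ holds in each of the following cases:
\begin{enumerate}
\item every hyperedge has at most two vertices;
\item $H$ has diameter one;
\item $H$ has at most three vertices.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u\in\Lip(x,y)$ and $u+th\in\Lip$ with $t>0$. It suffices to show $\nabla_{xy}\calL^hu\ge\nabla_{xy}\calL^0u$.

\underline{About (1):} Here $\calL$ is single-valued, so $\calL^hu=\calL^0u-h$. Moreover $\nabla_{xy}h\le0$.

\underline{About (2):} Let $0<\lambda<t$ and $\theta:=\lambda/t$. The difference of $u+\lambda h$ and $(1-\theta)u$ is $\theta(u+th)$, whose oscillation on $V$ is at most $\theta$. Lemma \ref{lem:comp} gives $\nabla_{xy}J_\lambda(u+\lambda h)\le(1-\theta)\nabla_{xy}J_\lambda u+\theta$, that is,
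\[
 \nabla_{xy}\bigl(u-J_\lambda(u+\lambda h)\bigr)\ge(1-\theta)\nabla_{xy}(u-J_\lambda u).
\]
Divide by $\lambda$ and apply Lemma \ref{lem:first}.

\underline{About (3):} If (1) does not apply, then $V$ is a hyperedge and (2) applies.
\end{proof}

On locally finite graphs, case (1) recovers the expression of \cite[Theorem 2.1]{MW} for the Lin--Lu--Yau curvature. With four vertices, the identity can fail.

\begin{thm}\label{thm:false}
Conjecture 6.3 of \cite{IKTU} is false. More precisely:
\begin{enumerate}
\item There is a hypergraph on four vertices with a pair $x\sim y$ such that
\[ \kappa(x,y)\le\kw(x,y)\le\tfrac{19}{12}<\tfrac{89}{56}=\calC(x,y).\]
\item There is a hypergraph on six vertices, with all weights equal to $1$, and a pair $x\sim y$ such that
\[ \kappa(x,y)\le\tfrac56<\tfrac67=\kw(x,y)=\calC(x,y).\]
\end{enumerate}
\end{thm}

This is proved in Examples \ref{ex:four} and \ref{ex:six}. In particular, both steps of the approach to the conjecture proposed in \cite{Ak} fail in general.

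\section{Connection of lower curvature bounds with the heat flow}\label{sec:heat}

Although $\kappa$ and $\calC$ differ, they have the same lower bounds. For finite hypergraphs, the implication from (1) to (4) below is the gradient estimate of \cite[Subsection 5.2]{IKTU}.

\begin{thm}\label{thm:equiv}
For $K\in\R$, the following are equivalent.
\begin{enumerate}
\item $\kappa(x,y)\ge K$ for all $x\ne y$.
\item $\calC(x,y)\ge K$ for all $x\sim y$.
\item $\KD_\lambda(x,y)\le d(x,y)/(1+\lambda K)$ for all $x\neq y$ and all $\lambda>0$ with $1+\lambda K>0$.
\item $\nabla_{xy}e^{-t\calL}f\le e^{-Kt}d(x,y)$ for all $x\ne y$, $f\in\Lip$ and $t>0$.
\end{enumerate}
In particular, $\inf_{x\ne y}\kappa(x,y)=\inf_{x\ne y}\calC(x,y)$.
\end{thm}
\begin{proof}
Since $\kappa\le\calC$, (1) implies (2). Condition (3) implies (1) by letting $\lambda\downarrow0$. It also says that $(1+\lambda K)J_\lambda$ maps $\Lip$ into itself, so it implies (4) by homogeneity and the exponential formula. Differentiating (4) at $t=0$ for $f\in\Lip(x,y)$ gives (2), by \eqref{eq:A0}.

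It remains to deduce (3) from (2). We follow the usual projection argument for invariant convex sets \cite{Br,Bar}, with a rounding step to deal with infinitely many constraints. Let $f\in\Lip$ and $v:=(1+\lambda K)J_\lambda f$, so that $(1+\lambda K)f=v+\lambda\xi$ with $\xi\in\calL v$. Let $u$ be the point of $\Lip$ nearest to $v$, and put $g:=v-u$. Then
\begin{equation}\label{eq:normal}
 \la g,u'-u\ra\le0\qquad\text{for all }u'\in\Lip.
\end{equation}
We have to show that $g=0$.

\underline{Step 1.} If $\psi$ is Lipschitz and $1$-periodic with $\psi(0)=0$, then $\id\pm\eps\psi\in\Phi$ for small $\eps>0$. Lemma \ref{lem:Phi} and \eqref{eq:normal} give $\la g,\psi\circ u\ra=0$. For a positive integer $N$, let
\[
 \psi_N(t):=N^{-1}\lfloor Nt+\tfrac12\rfloor-t,\qquad\text{so that}\qquad|\psi_N(t)|\le\min\{|t|,1/(2N)\}.
\]
Interpolating linearly on a short interval to the left of each jump, we write $\psi_N$ as a pointwise limit of Lipschitz $1$-periodic functions bounded by $|t|$. By dominated convergence, $\la g,\psi_N\circ u\ra=0$. Hence \eqref{eq:normal} still holds when $u$ is replaced by $u_N:=u+\psi_N\circ u$. The function $u_N$ takes values in $N^{-1}\Z$, lies in $\Lip$ by Lemma \ref{lem:Phi}, and converges to $u$ in $\calH$.

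\underline{Step 2.} Put $\zeta_N:=\calL^0u_N-Ku_N$ and let $z\sim z'$. If $\nabla_{zz'}u_N=1$, then $\nabla_{zz'}\zeta_N\ge0$ by (2). Otherwise $\nabla_{zz'}u_N\le1-1/N$, while $|\nabla_{zz'}\zeta_N|\le2+|K|$. Therefore $u_N-t\zeta_N\in\Lip$ for $t=1/(N(2+|K|))$, and Step 1 yields
\[
 \la g,\calL^0u_N\ra\ge K\la g,u_N\ra .
\]

\underline{Step 3.} Since $\calL$ is monotone and $\|\calL^0u_N\|\le2\|u_N\|$ is bounded,
\[
 0\le\la\xi-\calL^0u_N,v-u_N\ra=\la\xi-\calL^0u_N,g\ra+o(1)\qquad(N\to\infty).
\]
With Step 2 this gives $\la\xi-Ku,g\ra\ge0$. Finally, by \eqref{eq:normal},
\[
 0\ge(1+\lambda K)\la f-u,g\ra=\|g\|^2+\lambda\la\xi-Ku,g\ra\ge\|g\|^2 .\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

The hypergraphs in this section are finite, and we abbreviate $\{x,y,z\}$ to $xyz$. We normalize $u\in\Lip(x,y)$, for $x\sim y$, by $u(x)=1$ and $u(y)=0$.

If $q_e(u)>0$, then $B_e(u)$ consists of the differences of a probability vector on the maximum points of $u|_e$ and one on its minimum points. Write $\calL^hu=\xi-h$, with $\xi$ as in \eqref{eq:L}. If $q_e(u)>0$ and $z,z'$ are maximum points of $u|_e$, then
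\begin{equation}\label{eq:exchange}
 b_e(z')>0\quad\Longrightarrow\quad\calL^hu(z)\ge\calL^hu(z').
\end{equation}
Otherwise, moving $b_e$ in the direction $\delta_z-\delta_{z'}$ would decrease $\|\xi-h\|$. The mirror statement holds for minimum points.

\begin{example}[Four vertices]\label{ex:four}
Let $V=\{x,x',y,y'\}$ and $E=\{xy,\,yy',\,xyy',\,xx'y'\}$, where $xy$ has weight $5$ and the other hyperedges have weight $1$. We list values in the order $(x,x',y,y')$. The degrees are $(7,1,7,3)$. For $u_0=(1,1,0,0)$,
\[
 \calL u_0=\Bigl\{\Bigl(\frac{6+s}7,\ 1-s,\ -\frac{5+r}7,\ -\frac{2-r}3\Bigr)\;;\;s,r\in[0,1]\Bigr\}.
\]
The direction $h=\frac1{21}(0,1,0,1)$ is admissible because $x'\not\sim y$, and $h(x)=h(y)$. Minimizing the norms gives $(s,r)=(\frac18,0)$ for $\calL^0u_0$ and $(s,r)=(\frac1{12},0)$ for $\calL^hu_0$. Thus
\[
 \calL^0u_0=\Bigl(\frac78,\frac78,-\frac57,-\frac23\Bigr),\qquad
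 \calL^hu_0=\Bigl(\frac{73}{84},\frac{73}{84},-\frac57,-\frac57\Bigr).
\]
It follows that $\nabla_{xy}\calL^0u_0=\frac{89}{56}$ and $\kw(x,y)\le\nabla_{xy}\calL^hu_0=\frac{19}{12}$.

To compute $\calC(x,y)$, let $u=(1,\alpha,0,\beta)\in\Lip(x,y)$ be different from $u_0$, and put $\xi:=\calL^0u$. Then $0\le\beta\le1$ and $0\le\alpha\le1+\beta$.

\underline{(1) $\beta=0$.} Then $\alpha<1$. Each hyperedge through $x$ has oscillation $1$, and $x$ is its only maximum point. Hence $\xi(x)=1$. Also $\xi(y)\le-\frac57$, so $\nabla_{xy}\xi\ge\frac{12}7$.

\underline{(2) $0<\beta<1$.} The hyperedges $xy$ and $xyy'$ contribute $\frac{12}7$ to $\nabla_{xy}\xi$. The other two contribute nonnegative amounts, because $u(y)<u(y')<u(x)$.

\underline{(3) $\beta=1$.} Then $\xi(y)=-1$. Put $\rho:=b_{xyy'}(x)\in[0,1]$, and $\gamma:=q_e(u)b_e$ for $e=xx'y'$. We have
\[
 7\xi(x)=5+\rho+\gamma(x),\qquad3\xi(y')=2-\rho+\gamma(y'),
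\]
where $\gamma(x)\ge-1$ and $\gamma(x)+\gamma(y')=-\gamma(x')\ge-1$. If $\rho=1$, then $\xi(x)\ge\frac57$. If $\rho<1$, then \eqref{eq:exchange} gives $10\xi(x)\ge7\xi(x)+3\xi(y')\ge6$. In both cases $\nabla_{xy}\xi\ge\frac85$.

Since $\frac{12}7>\frac85>\frac{89}{56}$, we obtain $\calC(x,y)=\frac{89}{56}$. This proves Theorem \ref{thm:false}\,(1).
\end{example}

\begin{example}[Unit weights]\label{ex:six}
Let $V=\{x,x',y,y',z_1,z_2\}$, $w\equiv1$ and
\[
 E=\{xyx',\ xyy',\ xx',\ yy',\ x'z_1,\ x'z_2,\ y'z_1,\ y'z_2\}.
\]
Then $d_x=d_y=3$ and $d_{x'}=d_{y'}=4$. We first bound $\kw(x,y)$ from below. Let $u\in\Lip(x,y)$ and $h\in T(u)$ with $h(x)=h(y)$. Write $\calL^hu=\xi-h$, so that $\nabla_{xy}\calL^hu=\nabla_{xy}\xi$.

We have $u(x'),u(y')\in[0,1]$. The hyperedges $xyx'$ and $xx'$ together contribute at least $1$ to $3\nabla_{xy}\xi$ if $u(x')=1$, and at least $2$ otherwise. Likewise, $xyy'$ and $yy'$ contribute at least $1$ if $u(y')=0$, and at least $2$ otherwise. So $\nabla_{xy}\xi\ge1$ unless $u(x')=1$ and $u(y')=0$.

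In that remaining case, put $\tau:=u(z_1)+u(z_2)\in[0,2]$. The elements of $\calL u$ all agree at $z_1$ and $z_2$, and their values at $(x,x',y,y')$ are
\[
 \Bigl(\frac{1+s}3,\ \frac{3-s-\tau}4,\ -\frac{1+r}3,\ -\frac{1-r+\tau}4\Bigr),\qquad s,r\in[0,1].
\]
Since $x'\sim y$ and $x\sim y'$, admissibility gives $h(x')\le h(y)=h(x)\le h(y')$. If $s<1$, then \eqref{eq:exchange} gives $\xi(x)\ge\xi(x')$, and so $7\xi(x)\ge3\xi(x)+4\xi(x')=4-\tau$. If $s=1$, then $7\xi(x)=\frac{14}3\ge4-\tau$ as well. Symmetrically, $-7\xi(y)\ge2+\tau$. Hence $\kw(x,y)\ge\frac67$ by \eqref{eq:weak}.

Now take $u(z_1)=u(z_2)=\frac12$ in this last case. For any $h$, an element of $\calL u-h$ with equal values at $x,x'$ and equal values at $y,y'$ has least norm. For $h=0$, the choice $s=r=\frac27$ gives $(\frac37,\frac37,-\frac37,-\frac37)$. Thus $\kw(x,y)=\calC(x,y)=\frac67$. The direction $h=\frac16(\delta_{x'}+\delta_y)$ is admissible because $x'\not\sim y'$, and for it the choice $s=r=0$ gives $(\frac13,\frac13,-\frac12,-\frac12)$. Thus $\kappa(x,y)\le\frac56$. This proves Theorem \ref{thm:false}\,(2).
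\end{example}

\begin{example}[Complete hypergraph]
Let $|V|=n$, let $E$ consist of all subsets with at least two elements, and let $w\equiv1$. With $G(a):=(2^a-1)/a$, we claim that
\begin{equation}\label{eq:complete}
 \kappa(x,y)=\frac{n\,G(\lfloor n/2\rfloor)\,G(\lceil n/2\rceil)}{2^{n-1}-1}.
\end{equation}
By Proposition \ref{prop:true} it suffices to compute $\calC(x,y)$. Let $u\in\Lip(x,y)$, so $0\le u\le1$. Let $i$, $j$ and $m=m(t)$ be the cardinalities of $X=\{u=1\}$, $Y=\{u=0\}$ and $\{u>t\}$. By uniqueness and symmetry, $\calL^0u$ is constant on $X$ and on $Y$. A hyperedge $e$ that meets $X$ contributes $1-\min_eu$ to $\sum_{z\in X}d_z\calL^0u(z)$. This is the measure of the set of $t\in(0,1)$ for which $e$ meets $\{u\le t\}$. A similar statement holds for $Y$. Two disjoint sets of sizes $a$ and $a'$ are both met by exactly $2^n(1-2^{-a})(1-2^{-a'})$ hyperedges. Since $d_z=2^{n-1}-1$, we obtain
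\[
 \nabla_{xy}\calL^0u=\frac{2^n}{2^{n-1}-1}\int_0^1\Bigl(\frac{1-2^{-i}}i(1-2^{m-n})+\frac{1-2^{-j}}j(1-2^{-m})\Bigr)dt .
\]
We have $i\le m$ and $j\le n-m$, and $(1-2^{-a})/a$ is decreasing in $a$. Hence
\[
 \nabla_{xy}\calL^0u\ge\frac{n}{2^{n-1}-1}\int_0^1G(m)G(n-m)\,dt,
\]
with equality if $u$ takes only the values $0$ and $1$. The function $G(a)=\log2\int_0^12^{as}\,ds$ is strictly log-convex, so $G(m)G(n-m)$ is smallest at $m=\lfloor n/2\rfloor$. This proves \eqref{eq:complete}.

The value $n/(n-1)$ predicted in \cite[Example 6.5]{IKTU} corresponds to $m=1$, and is correct only for $n\le3$. For $n=4$ the curvature is $9/7$, and it is asymptotic to $8/n$ as $n\to\infty$.
\end{example}

\section{Existence of the coarse Ricci curvature}\label{sec:proof}

In this section we prove Theorem \ref{thm:main} and \eqref{eq:weak}. Fix $x\ne y$, and put
\[
 n:=d(x,y),\qquad k(\lambda):=\frac{n-\KD_\lambda(x,y)}\lambda=\frac{n\,\kappa_\lambda(x,y)}{\lambda}.
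\]

\subsection{Change of scale}

\begin{prop}\label{prop:key}
Let $0<\lambda<\frac14$, and let $f\in\Lip$ satisfy $\nabla_{xy}J_\lambda f=n-\lambda k$ with $|k|\le2$. Then $f=u+\lambda h$ for some $u\in\Lip(x,y)$ and $h\in\calH$ such that, for all $0<\mu<\frac14$, we have $u+\mu h\in\Lip$ and
\begin{equation}\label{eq:key}
 \Bigl|\frac{n-\nabla_{xy}J_\mu(u+\mu h)}\mu-k\Bigr|\le8|\lambda-\mu|.
\end{equation}
\end{prop}
\begin{proof}
Put $v:=J_\lambda f$ and write
\[
 f=v+\lambda\xi,\qquad\xi=D^{-1}\sum_ew_eq_e(v)b_e,\qquad b_e\in B_e(v).
\]
By Lemma \ref{lem:KD}, $\|\xi\|_\infty\le1$.

\underline{Step 1.} We construct $u$ and $h$. The numbers $v(x)-n$ and $v(y)$ differ by at most $2\lambda$. Let $\Lambda$ be the closed interval of length $4\lambda$ centered at their midpoint. Then
\begin{equation}\label{eq:I}
 [v(y)-\lambda,v(y)+\lambda]\subset\Lambda,\qquad[v(x)-\lambda,v(x)+\lambda]\subset\Lambda+n .
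\end{equation}
For $0\le\mu<\frac14$, let $\phi_\mu$ be the continuous piecewise linear function with $\phi_\mu(0)=0$ and
\[
 \phi_\mu'=\frac\mu\lambda\quad\text{on }\Lambda+\Z,\qquad\phi_\mu'=\frac{1-4\mu}{1-4\lambda}\quad\text{elsewhere}.
\]
Then $\phi_\mu\in\Phi$ and $\osc(\phi_\mu-\id)=4|\lambda-\mu|$. Moreover $\phi_\mu$ is affine in $\mu$, and $\phi_\lambda=\id$. Set $u:=\phi_0\circ f$ and $h:=(f-u)/\lambda$. Then $u+\mu h=\phi_\mu\circ f$, which lies in $\Lip$ by Lemma \ref{lem:Phi}. By \eqref{eq:I}, both $f(x)-n$ and $f(y)$ lie in $\Lambda$, where $\phi_0$ is constant. Since $n$ is an integer, $u\in\Lip(x,y)$.

\underline{Step 2.} We construct barriers. Fix $0<\mu<\frac14$ and write $\phi:=\phi_\mu$. Let $\sigma:=1$ if $\mu\le\lambda$, and $\sigma:=-1$ otherwise. Define the nondecreasing Lipschitz functions
\[
 \chi_\pm(t):=\phi(t\pm\sigma\lambda)\mp\sigma\mu .
\]
For fixed $t$, the function $r\mapsto\phi(t+\lambda r)-\mu r$ has only the slopes $0$ and $(\lambda-\mu)/(1-4\lambda)$. So its maximum on $[-1,1]$ is $\chi_+(t)$, and its minimum there is $\chi_-(t)$. Taking $t=v(z)$ and $r=\xi(z)$, we get
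\begin{equation}\label{eq:sandwich}
 \chi_-\circ v+\mu\xi\le\phi\circ f\le\chi_+\circ v+\mu\xi .
\end{equation}
By \eqref{eq:I}, the two barriers touch at $x$ and at $y$:
\begin{equation}\label{eq:touch}
 \chi_\pm(v(x))=\phi(v(x)),\qquad\chi_\pm(v(y))=\phi(v(y)).
\end{equation}

\underline{Step 3.} We apply the comparison principle. Put $v_\pm:=\chi_\pm\circ v-\chi_\pm(0)\in\calH$ and $\omega:=4|\lambda-\mu|$. Lemma \ref{lem:mono} gives $b_e\in B_e(v_\pm)$, so
\[
 \xi_\pm:=D^{-1}\sum_ew_eq_e(v_\pm)b_e\in\calL v_\pm .
\]
Since $|q_e(v_\pm)-q_e(v)|\le\osc(\chi_\pm-\id)=\omega$, we have $\|\xi_\pm-\xi\|_\infty\le\omega$ by \eqref{eq:sum}. Hence \eqref{eq:sandwich} implies
\[
 v_-+\mu\xi_-+\chi_-(0)-\mu\omega\le\phi\circ f\le v_++\mu\xi_++\chi_+(0)+\mu\omega,
\]
and Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:barrier}
 \chi_-\circ v-\mu\omega\le J_\mu(\phi\circ f)\le\chi_+\circ v+\mu\omega .
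\end{equation}
By \eqref{eq:touch}, $\nabla_{xy}J_\mu(\phi\circ f)$ therefore differs by at most $2\mu\omega$ from
\[
 \phi(v(x))-\phi(v(y))=n+\frac\mu\lambda\bigl(v(x)-n-v(y)\bigr)=n-\mu k .
\]
This is \eqref{eq:key}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1), (2) and of \eqref{eq:weak}]
Suppose first that $\Lip(x,y)=\emptyset$. If some $f\in\Lip$ had $\nabla_{xy}f>n-1$, the interval $[f(x)-n,f(y)]$ would have length less than $1$. We could then choose $\phi\in\Phi$ constant on it, and $\phi\circ f$ would lie in $\Lip(x,y)$. So no such $f$ exists, and Lemma \ref{lem:KD} gives $\KD_\lambda(x,y)\le n-1+2\lambda$. Both sides of \eqref{eq:formula} are thus $+\infty$.

Now let $\Lip(x,y)\ne\emptyset$. By Lemma \ref{lem:KD}, the quotient $(n-\nabla_{xy}J_\lambda f)/\lambda$ is at least $-2$ for $f\in\Lip$, and at most $2$ for $f\in\Lip(x,y)$. Hence $|k(\lambda)|\le2$, and for $\lambda<\frac14$ the number $k(\lambda)$ is the infimum of the numbers $k$ occurring in Proposition \ref{prop:key}. For each of them, \eqref{eq:key} gives $k(\mu)\le k+8|\lambda-\mu|$. Taking the infimum and then exchanging $\lambda$ and $\mu$, we find
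\[
 |k(\lambda)-k(\mu)|\le8|\lambda-\mu|\qquad(0<\lambda,\mu<\tfrac14).
\]
Therefore $n\kappa(x,y)=\lim_{\mu\downarrow0}k(\mu)$ exists and lies in $[-2,2]$, and \eqref{eq:rate} holds for $\lambda<\frac14$. By Lemma \ref{lem:KD}, the left-hand side of \eqref{eq:rate} is $4$-Lipschitz in $\lambda$. For $\lambda\ge\frac14$ it is thus at most $\frac12+4(\lambda-\frac14)\le8\lambda^2$. This proves (2).

Let $u\in\Lip(x,y)$ and $h\in T(u)$. For small $\mu$ we have $u+\mu h\in\Lip$, and so $k(\mu)\le\mu^{-1}\nabla_{xy}(u-J_\mu(u+\mu h))$. By Lemma \ref{lem:first}, $n\kappa(x,y)\le\nabla_{xy}\calL^hu$. Conversely, letting $\mu\downarrow0$ in \eqref{eq:key} shows that the pair in Proposition \ref{prop:key} satisfies $\nabla_{xy}\calL^hu\le k+8\lambda$. So the infimum in \eqref{eq:formula} is at most $k(\lambda)+8\lambda$ for every $\lambda<\frac14$. Letting $\lambda\downarrow0$ proves \eqref{eq:formula}.

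If $f\in\Lip(x,y)$ in Proposition \ref{prop:key}, then $h(x)=h(y)$ and $u+\mu h\in\Lip(x,y)$. The same argument, restricted to such $f$, shows that $\kw(x,y)$ exists and satisfies \eqref{eq:weak}.
\end{proof}

\subsection{Optimality of the constant}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(3)]
Let $\eps>0$ be small and $V=\{x,y,p,s,z,p',s',z'\}$. The hyperedges are
\begin{align*}
 &xy,\quad e:=xps,\quad e':=yp's'&&\text{with weight }\eps,\\
 &yz,\quad zs,\quad sp,\quad xz',\quad z's',\quad s'p'&&\text{with weight }1-2\eps .
\end{align*}
Then $d_x=d_y=1$. For $0<t<1$, the function with values
\[
 (1,\ 0,\ 1+t,\ t,\ t-1,\ -t,\ 1-t,\ 2-t),
\]
in the order in which $V$ is listed, lies in $\Lip(x,y)$. Its value at $x$ is not extremal on $e$, and its value at $y$ is not extremal on $e'$. So \eqref{eq:formula} with $h=0$ gives $\kappa(x,y)\le2\eps-2(1-2\eps)(1-t)$. Letting $t\downarrow0$,
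\[
 \kappa(x,y)\le k_0:=-2+6\eps .
\]

Let $0<\lambda\le\eps^2$. The constants in $O(\eps)$ below are absolute. By (2), $k:=k(\lambda)$ satisfies $-2\le k\le k_0+8\lambda$, so $k=-2+O(\eps)<0$. Since $\Lip$ is compact modulo constants, some $f\in\Lip$ attains $\KD_\lambda(x,y)$. Write $f=v+\lambda\xi$ with $v=J_\lambda f$ and $\xi$ as in \eqref{eq:L}. Then $v$ is $(1+2\lambda)$-Lipschitz and $\nabla_{xy}v=1-\lambda k$. Put
\begin{align*}
 r&:=1+v(z)-v(y),&S&:=(1-2\eps)r+\eps q_e(v)b_e(x),\\
 r'&:=1+v(x)-v(z'),&S'&:=(1-2\eps)r'-\eps q_{e'}(v)b_{e'}(y).
\end{align*}
From $\nabla_{xy}f\le1$ we obtain
\begin{equation}\label{eq:SS}
 k\ge\nabla_{xy}\xi=k_0-2\eps\lambda k+S+S'\ge\kappa(x,y)+S+S'.
\end{equation}

We claim that $S\ge(4-O(\eps))\lambda$. If $r\ge3\eps$, then $S\ge\eps\ge4\lambda$. So assume $-2\lambda\le r<3\eps$. The numbers $v(x)-v(s)$ and $v(s)-v(z)$ are at most $1+2\lambda$, and their sum is
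\[
 v(x)-v(z)=2-\lambda k-r .
\]
Hence both are $1+O(\eps)$. It follows that $b_e(x)\ge0$ and $\xi(z)=-1+O(\eps)$.

If $v(p)<v(x)$, then $b_e(x)=1$, and $S\ge-2\lambda+\eps(1-O(\eps))\ge4\lambda$. If $v(p)\ge v(x)$, then $b_e(p)\ge0$, and the edge $sp$ gives $\xi(p)\ge1-O(\eps)$. As $d(p,z)=2$,
\[
 2\ge f(p)-f(z)\ge v(x)-v(z)+(2-O(\eps))\lambda=2-r+(4-O(\eps))\lambda .
\]
Thus $r\ge(4-O(\eps))\lambda$, and the claim follows.

The same bound holds for $S'$, by the symmetry that exchanges $x$ with $y$, exchanges $p,s,z$ with $p',s',z'$, and replaces $f$ by $-f$. Now \eqref{eq:SS} gives $k(\lambda)-\kappa(x,y)\ge(8-O(\eps))\lambda$ for all $\lambda\le\eps^2$, which proves (3).
\end{proof}

\section{More general settings}\label{sec:sub}

\subsection{Submodular transformation}
We use the setting of \cite{Yo} and \cite[Section 8]{IKTU}, allowing $V$ and $E$ to be countable. Each $e\in E$ has a weight $w_e>0$, a nonempty finite support $V_e\subset V$, and a submodular function
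\[
 F_e\colon2^{V_e}\to[0,1],\qquad F_e(\emptyset)=F_e(V_e)=0 .
\]
Degrees and distance are defined by means of the sets $V_e$, and we keep the standing assumption. Directed graphs and directed hypergraphs with finite hyperarcs are examples. The upper bound $1$ is only a normalization of a uniform bound, since multiplying all $F_e$ by a constant rescales $\lambda$. In particular, every finite, connected, nonnegative and normalized submodular transformation is covered.

Now let $B_e$ be the base polytope of $F_e$ and $q_e$ its Lov\'asz extension, so that (see \cite{Bach})
\[
 q_e(u)=\max_{b\in B_e}b^\top u=\int_\R F_e(\{z\in V_e\;;\;u(z)>t\})\,dt .
\]
The entries of $b\in B_e$ sum to zero, and the positive ones sum to at most $1$. So \eqref{eq:b} holds. The integral formula gives \eqref{eq:add} and
\begin{equation}\label{eq:lattice}
 0\le q_e(u)\le\osc_{V_e}u,\qquad q_e(u\vee u')+q_e(u\wedge u')\le q_e(u)+q_e(u').
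\end{equation}
By subadditivity, $|q_e(u)-q_e(u')|\le\osc_{V_e}(u-u')$. We define $\calL$ by \eqref{eq:L}, and $\KD_\lambda$, $\kappa$, $\calC$ as before, now for ordered pairs. The bounds \eqref{eq:sum}, the identity $\calL=\partial Q$, and Lemmas \ref{lem:Phi}, \ref{lem:first} and \ref{lem:mono} hold with the same proofs.

\subsection{Extension of the main theorem}

\begin{thm}
Theorem \ref{thm:main}\,(1) and Theorem \ref{thm:equiv} hold for submodular transformations as above. If $\Lip(x,y)\ne\emptyset$, then \eqref{eq:rate} holds for $0<\lambda<\frac18$ with $32$ in place of $8$.
\end{thm}
\begin{proof}
The proof of Lemma \ref{lem:comp} does not carry over, because $q_e^2$ need not satisfy the lattice inequality. We replace it by a comparison principle with frozen coefficients.

\underline{Step 1.} For $a=(a_e)$ with $a_e\ge0$ and $\sum_ew_ea_e^2<\infty$, put
\[
 \mathcal M_av:=\Bigl\{D^{-1}\sum_ew_ea_eb_e\;;\;b_e\in B_e(v)\Bigr\}.
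\]
Its elements are subgradients at $v$ of the finite convex function $\sum_ew_ea_eq_e$, which satisfies the lattice inequality by \eqref{eq:lattice}. Hence the first assertion of Lemma \ref{lem:comp} holds for $\mathcal M_a$, with the same proof.

\underline{Step 2.} We show that $\|J_\lambda f-f\|_\infty\le2\lambda$ for $f\in\Lip$ and $\lambda\le\frac14$. For a nonempty finite $E'\subset E$, let $J'_\lambda$ be the resolvent associated with $\frac12\sum_{e\in E'}w_eq_e^2$ on the same space $\calH$. Put $M:=\max_{e\in E'}q_e(J_\lambda'f)$. By \eqref{eq:sum}, $\|J'_\lambda f-f\|_\infty\le\lambda M$. Hence $M\le1+2\lambda M$, and so $M\le2$. Write $f=J_\lambda f+\lambda\xi$, and let $\tau$ be the part of the series for $\xi$ indexed by $E\setminus E'$. Then $J_\lambda f=J'_\lambda(f-\lambda\tau)$. Thus $\|J_\lambda f-J'_\lambda f\|\le\lambda\|\tau\|$, which tends to $0$ as $E'$ exhausts $E$. The bound passes to the limit.

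\underline{Step 3.} We repeat the proof of Proposition \ref{prop:key} for $\lambda,\mu<\frac18$, now with $\|\xi\|_\infty\le2$ and $|k|\le4$. Take $\Lambda$ of length $8\lambda$, let the slope of $\phi=\phi_\mu$ outside $\Lambda+\Z$ be $(1-8\mu)/(1-8\lambda)$, and put
\[
 \chi_\pm(t):=\phi(t\pm2\sigma\lambda)\mp2\sigma\mu .
\]
Then \eqref{eq:I} holds with radius $2\lambda$. The construction of $u$ and $h$, as well as \eqref{eq:sandwich} and \eqref{eq:touch}, is unchanged. Put
\[
 \tilde v:=J_\mu(\phi\circ f),\qquad a_e:=q_e(\tilde v),\qquad\omega:=\sup_e|a_e-q_e(v)| .
\]
By Step 2, $\omega<\infty$. We have $(\phi\circ f-\tilde v)/\mu\in\mathcal M_a\tilde v$. With the vectors $b_e\in B_e(v)$ that represent $\xi$, the function $D^{-1}\sum_ew_ea_eb_e$ lies in $\mathcal M_av_\pm$ and differs from $\xi$ by at most $\omega$ at each vertex. So Step 1 gives \eqref{eq:barrier} with this $\omega$.

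Since $\osc(\phi-\id)=8|\lambda-\mu|$, the functions $\chi_+-\id$ and $\chi_--\id$ take values in a common interval of length $12|\lambda-\mu|$. Thus \eqref{eq:barrier} implies
\[
 \omega\le\osc(\tilde v-v)\le12|\lambda-\mu|+2\mu\omega,
\]
and $\omega\le16|\lambda-\mu|$. This proves \eqref{eq:key} with $32$ in place of $8$.

The passage to the limit is as in Section \ref{sec:proof}, with Step 2 in place of Lemma \ref{lem:KD}. The proof of Theorem \ref{thm:equiv} does not use the comparison principle, and applies without change.
\end{proof}

\section{Concluding Remark}

On infinite hypergraphs we have used square summable test functions, because $\calH$ is the space on which the resolvent is defined. On locally finite graphs this gives the usual Lin--Lu--Yau curvature. The change of scale relies on $d$ being integer-valued, and we do not know whether the curvature exists on infinite hypergraphs with arbitrary edge lengths. It would also be interesting to describe the pairs with $\kappa(x,y)=\calC(x,y)$ beyond Proposition \ref{prop:true}. By Theorem \ref{thm:equiv}, they include every pair at which $\calC$ attains its infimum.

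\end{document}
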